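# Learning interaction potentials in quantum gases from multiple copies of a thermal or ground state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of the radial pair potential of an interacting Bose or Fermi gas in continuous space from $M$ copies of an equilibrium state. The potential is an unknown Hölder function of finite range, and the temperature is unknown and may be zero. We construct a least squares estimator from local measurements on single copies. The coercivity inequalities that make this problem well conditioned follow from the uncertainty principle, and need no spectral gap, decay of correlations or weak coupling. For forces of smoothness $s\ge3$, the error, weighted by the pair correlation, is of order $M^{-s/(2s+7)}$ up to logarithms. The constant does not depend on the size of the system and stays bounded as the temperature decreases to zero. No measurement, even one entangled across all copies, achieves a better exponent. For Bose gases we also obtain the bounds in unweighted norms.

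## 1 Introduction

We consider identical spinless bosons or fermions on the torus $\Lambda=(\mathbb R/L\mathbb Z)^d$, with $d\ge2$ and $L\ge20$. The $N$-particle Hamiltonian is

$$H_N=-\sum_{i=1}^N\Delta_i+V_w-\mu N,\qquad V_w(X)=\sum_{i<j}w(x_i-x_j). \tag{1.1}$$

Here $X=(x_1,\dots,x_N)$, $w$ is a radial pair potential and $\mu$ is the chemical potential. The operator acts on symmetric or antisymmetric functions, and $H=\bigoplus_NH_N$. An *equilibrium state* at inverse temperature $\beta<\infty$ is the Gibbs state $\gamma=e^{-\beta H}/\operatorname{Tr}e^{-\beta H}$. For $\beta=\infty$ it is any density matrix on the ground space of $H$ that commutes with the particle number.

This is the basic model of quantum fluids. Henderson [14] observed in 1974 that the equilibrium pair correlation of a classical or quantum fluid determines $w$. His argument gives neither an estimator nor an error bound.

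Quantitative versions of this question form the subject of Hamiltonian learning. For spin systems, polynomial sample bounds were proved in [1], optimal bounds at high temperature in [13], and a polynomial-time algorithm at any fixed temperature in [4]. Nearly optimal local algorithms on lattices followed [9, 5, 25], as did quantum versions of score matching [10, 23]. These works concern finitely many coefficients of bounded local terms, and the worst-case number of copies must grow exponentially in $\beta$ [13]. For unbounded Hamiltonians there are guarantees for Gaussian bosonic states [11], and for external potentials learned from the dynamics of free fermions [6].

A different approach solves the linear equations $\operatorname{Tr}\gamma[H,A]=0$, which hold in any stationary state [3, 20]. Its accuracy depends on the conditioning of these equations, and [13] notes that its worst-case performance was unclear. To our knowledge, no sample bound is known for learning the interaction in (1.1) from equilibrium states at any temperature.

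The problem we address is to find the optimal rate for learning $w$ from $M$ copies of $\gamma$, without a parametric model, uniformly in the volume and down to zero temperature.

The method comes from Lu, Maggioni and Tang [17], who learn the interaction kernel of classical Brownian particles from trajectories. They use the linearity of the total force in the kernel to obtain a quadratic error functional. A coercivity condition, introduced in [7], then turns an error in the high-dimensional force into an error in the one-dimensional kernel.

A quantum state has no trajectories, but stationarity provides the same quadratic functional. Coercivity is a hypothesis in [17]. Here we prove it, in a suitable form: a particle with bounded kinetic energy cannot be placed so precisely that its force cancels those of the other particles.

### 1.1 Overview of the main results

Write $f=\nabla w$ and $x_{ij}=x_i-x_j$. Let $\mathbb E$ denote expectation over measurement outcomes, in particular over the positions $X$ in the state $\gamma$. The pair correlation measure $\rho$ is defined by

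$$\int\varphi\,d\rho=\frac1{|\Lambda|}\,\mathbb E\sum_{i\ne j}\varphi(x_{ij}).$$

**Upper bounds** (Section 3). Suppose that $f$ has Hölder smoothness $s\ge3$. Our estimator $\hat f$ satisfies

$$\mathbb E\|\hat f-f\|_{L^1(\rho)}\le C(\log M)^3M^{-\frac s{2s+7}},\qquad \mathbb E\|\nabla\hat f-\nabla f\|_{L^2(\rho)}\le C(\log M)^4M^{-\frac{s-1}{2s+7}}.$$

For any fixed $\beta_0>0$, one constant $C$ works for both statistics, all $L$ and all $\beta\in[\beta_0,\infty]$. This does not contradict the exponential lower bound for spins, because the kinetic term in (1.1) is known.

**Lower bounds** (Section 4). Both exponents are optimal over all measurements of $\gamma^{\otimes M}$, at each fixed volume and positive temperature. They are also optimal for nondegenerate ground states that contain interacting pairs.

### 1.2 Notation and outline

Fix $s\ge3$ and let $\bar s=\lceil s\rceil$. The norm of $C^s$ controls the derivatives of order less than $\bar s$, and the Hölder seminorm with exponent $s-\bar s+1$ of those of order $\bar s-1$. Let $\mathbb B_t$ be the ball of radius $t$ about the origin.

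The admissible set $\mathcal K$ consists of the radial $w$ that vanish outside $\mathbb B_1$, satisfy $\|\nabla w\|_{C^s}\le S$, and obey

$$\sum_{i,j}\omega_i\omega_j\,w(x_{ij})\ge a_0\sum_{i,j}\omega_i\omega_j\,\mathbf 1\{|x_{ij}|\le1\} \tag{1.2}$$

for all finite families of points $x_i\in\mathbb R^d$ and weights $\omega_i\ge0$. Here $a_0>0$, and the sums include $i=j$. For bounded potentials of finite range, (1.2) is Ruelle's superstability [22]. It holds for some $a_0$ if $w\ge0$ and $w(0)>0$, and it also allows attractive wells. Periodic repetition of a configuration transfers it to $\Lambda$. Note that $\|w\|_\infty\le S$.

We assume $w\in\mathcal K$, $|\mu|\le\mu_0$ and $\beta\in[\beta_0,\infty]$. Unless stated otherwise, $c$, $C$ and the constants in $\lesssim$ depend only on $d,s,S,a_0,\mu_0,\beta_0$ and on fixed cutoff functions.

| Notation | Definition |
|---|---|
| $g(x)=g_{\rm rad}(\lvert x\rvert)\hat x$ | a radial vector field, with $\hat x=x/\lvert x\rvert$ |
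| $F_i[g]=\sum_{j\ne i}g(x_{ij})$ | total field at particle $i$ |
| $O=\mathbb B_7$, $N_O$ | observation window and number of particles in it |
| $\Psi_\nu,E_\nu,N_\nu,p_\nu$ | a joint eigenbasis of $H,N,\gamma$, and the eigenvalues |

For an expression $\Phi$ involving $\Psi=\Psi_\nu$, we write

$$\int_{(1)}\Phi=\sum_\nu p_\nu N_\nu\int_{\Lambda^{N_\nu}}\Phi,\qquad \int_{(2)}\Phi=\sum_\nu p_\nu N_\nu(N_\nu-1)\int_{\Lambda^{N_\nu}}\Phi .$$

If $\Phi$ is symmetric in $x_2,\dots,x_N$ and the set $\mathcal D$ depends only on $x_1$, then

$$\int_{(2)}\mathbf 1\{x_2\in \mathcal D\}\,\Phi=\int_{(1)}\#\{j\ne1:x_j\in \mathcal D\}\,\Phi. \tag{1.3}$$

Section 2 constructs the estimator. Sections 3 and 4 prove the upper and lower bounds, and Section 5 treats the Bose gas in unweighted norms. The appendix contains standard facts and the proof of the local bounds on equilibrium states.

## 2 Nonparametric inference of the interaction potential

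For each copy we choose the origin uniformly at random. This replaces $\gamma$ by its translation average, which is an equilibrium state with the same $\rho$. We therefore assume that $\gamma$ is translation invariant.

### 2.1 The error functional

Fix $\zeta\in C_c^\infty(\mathbb B_1)$ with $\zeta\ge0$ and $\int\zeta=1$. For radial fields vanishing outside $\mathbb B_1$, let

$$Q(g,g')=\frac1{|\Lambda|}\mathbb E\sum_iF_i[g]\cdot F_i[g']=\mathbb E\sum_i\zeta(x_i)F_i[g]\cdot F_i[g'],\qquad Q(g)=Q(g,g).$$

We would like to minimize

$$\mathcal E(g)=Q(g)-2Q(g,f)=Q(g-f)-Q(f). \tag{2.1}$$

Positions suffice to estimate $Q(g)$. The term $Q(g,f)$ contains the unknown, but it equals the expectation of a known two-particle observable.

Let $D=\nabla_1-\nabla_2$. For a smooth real symmetric matrix field $B$ supported in $\mathbb B_1$, define

$$K_B=-\zeta\Big(\frac{x_1+x_2}2\Big)\Big[D\cdot B(x_{12})D+(\operatorname{div}\operatorname{div}B)(x_{12})\Big].$$

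The factor $\zeta$ commutes with $D$.

**Lemma 2.1.** *For every smooth radial field $g$ supported in $\mathbb B_1$,*

$$Q(g,f)=\int_{(2)}\overline\Psi\,K_{\nabla g}\Psi .$$

*Proof.* Write $g=\nabla u$ with $u$ supported in $\mathbb B_1$, and let $U=V_u$. Multiply $(H_N-E)\Psi=0$ by the conjugate of $2\nabla U\cdot\nabla\Psi+(\Delta U)\Psi$. Integrating by parts and taking real parts gives

$$\int\nabla U\cdot\nabla V_w\,|\Psi|^2=2\int\nabla\overline\Psi\cdot\nabla^2U\,\nabla\Psi-\frac12\int(\Delta^2U)|\Psi|^2.$$

With $D_{ij}=\nabla_i-\nabla_j$, the right side is

$$\sum_{i\ne j}\int\Big[D_{ij}\overline\Psi\cdot\nabla g(x_{ij})D_{ij}\Psi-\Delta^2u(x_{ij})|\Psi|^2\Big].$$

Average over $\nu$, divide by $|\Lambda|$, and use translation invariance to insert $\zeta$. ∎

This is a hypervirial identity [15]. Removing the unknown force by integration by parts is also the idea of score matching [16] and of variational estimators for classical gases [2].

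### 2.2 Local bounds on equilibrium states

Apart from stationarity, the upper bounds use only the following property of $\gamma$.

**Proposition 2.2 (Local bounds).** *Every translation invariant equilibrium state satisfies*

$$\int_{(1)}\mathbf 1\{x_1\in O\}\Big[e^{cN_O}\big(|\Psi|^2+|\nabla_1\Psi|^2\big)+\sum_{j\le\bar s}|\nabla_1^j\Psi|^2\Big]\le C. \tag{2.2}$$

The proof is in Section A.3. In particular $\mathbb Ee^{cN_O}\lesssim1$, $\rho(\mathbb B_1)\lesssim1$ and $Q(g)\lesssim\|g\|_\infty^2$.

### 2.3 Hypothesis spaces

Set

$$n=\lceil M^{1/(2s+7)}\rceil,\qquad h=1/n,\qquad \ell=(\log M)^2,\qquad \chi=\mathbf 1\{N_O\le\ell\}.$$

We take $M\ge M_0(d,s)$ large, so that in particular $h\sqrt d\le1/10$.

Fix an even $\theta\in C_c^\infty((-\frac23,\frac23))$ with $\sum_{m\in\mathbb Z}\theta(\cdot-m)=1$. For $0\le m\le n$ let

$$\theta_m(x)=\theta(|x|/h-m),\qquad R_m=\{x:\ ||x|-mh|<h\}.$$

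The $\theta_m$ sum to one on $\mathbb B_1$. Shells $R_m$ whose indices have the same parity are disjoint.

Let $\mathcal L$ be the span of the fields

$$\theta_m(x)\,(|x|/h-m)^j\,\hat x,\qquad 0\le m<n,\quad 0\le j<\bar s,\quad j\text{ odd if }m=0.$$

These fields are smooth, radial and supported in $\mathbb B_1$.

**Lemma 2.3.** *There is $g_0\in\mathcal L$ with $\|g_0\|_{C^s}\le C_0S$ and*

$$\|g_0-f\|_\infty+h\|\nabla g_0-\nabla f\|_\infty\lesssim h^s.$$

*The constant $C_0$ depends only on $d$, $s$ and $\theta$.*

*Proof.* Extend $f_{\rm rad}$ as an odd function. Let $P_m$ be its Taylor polynomial of degree $\bar s-1$ at $mh$. Then $P_0$ is odd and $P_n=0$, so $g_0=\sum_m\theta_mP_m(|x|)\hat x$ lies in $\mathcal L$.

As a function of $y=x/h$, each field $h^{-s}\theta_m\,(f-P_m(|x|)\hat x)$ has $C^s$ norm at most a constant times $S$. For $m\ge1$ this follows from Taylor's theorem in one variable, since $|y|\ge1/3$ on its support. For $m=0$ it follows because $P_0(|x|)\hat x$ is the Taylor polynomial of $f$ at the origin. At most two supports overlap at any point. Summing and rescaling proves the lemma. ∎

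The hypothesis space is the compact convex set

$$\mathcal H=\{g\in\mathcal L:\|g\|_{C^s}\le C_0S\}.$$

Each space $\{\theta_m\nabla g:g\in\mathcal L\}$ has dimension at most $3\bar s$. Give it the norm $\|B\|_h=\max_{j\le2}h^j\|\nabla^jB\|_\infty$, and choose an Auerbach basis $(B_{m,l})_l$. This means that $\|B_{m,l}\|_h=1$ and

$$\theta_m\nabla g=\sum_la_{m,l}(g)B_{m,l},\qquad |a_{m,l}(g)|\le\|\theta_m\nabla g\|_h. \tag{2.3}$$

### 2.4 Measurements and the algorithm

Let $\Omega_m=\{(x_1,x_2)\in O^2:x_{12}\in R_m\}$. The coefficients of $K_{B_{m,l}}$ are real and compactly supported in $\Omega_m$. The operator is therefore symmetric on $H^2(\Omega_m)$ and commutes with complex conjugation. By von Neumann's theorem [21, Theorem X.3], it has a self-adjoint extension $K_{m,l}$ in $L^2(\Omega_m)$. We put $K_{m,l}=0$ for unused indices $l\le3\bar s$.

**Algorithm 1.** Divide the copies into $6\bar s+1$ groups of size $\lfloor M/(6\bar s+1)\rfloor$.

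1. On the first group, measure the positions in $O$. Let $\hat Q(g)$ be the sample mean of
$$Y_g=\chi\sum_i\zeta(x_i)|F_i[g]|^2.$$
2. Assign to each other group a parity and an index $l\le3\bar s$. On each of its copies, measure $N_O$. If $2\le N_O\le\ell$, select a pair of particles in $O$ uniformly at random, and measure which set $\Omega_m$ of the assigned parity contains it, if any. Then measure $K_{m,l}$ on that pair.
3. Record $Y_{m,l}$ as $N_O(N_O-1)$ times the outcome. Record zero for every index of the assigned parity that was not measured. Let $\bar Y_{m,l}$ be the sample mean in the group.
4. Put $\hat b(g)=\sum_{m,l}a_{m,l}(g)\bar Y_{m,l}$ and return
$$\hat f\in\operatorname*{arg\,min}_{g\in\mathcal H}\mathcal E_M(g),\qquad \mathcal E_M(g)=\hat Q(g)-2\hat b(g).$$

The estimated potential is $\hat w(x)=-\int_{|x|}^\infty\hat f_{\rm rad}(t)\,dt$.

The measurement applied to each copy is fixed in advance and acts only in $O$. Step 4 minimizes a convex quadratic function of at most $\bar sn$ variables over a convex set. The algorithm does not use $\beta$, $\mu$ or $a_0$.

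## 3 Learning theory: upper bounds

### 3.1 Identifiability and learnability: two coercivity inequalities

The functional (2.1) only sees sums of pair forces, and these may cancel. To isolate one term, note that $x_2$ enters $F_1[g]$ only through $g(x_{12})$, so

$$\nabla_2F_1[g]=-\nabla g(x_{12}). \tag{3.1}$$

The momentum bounds in (2.2) control the cost of this differentiation. In the angular directions there is no loss of smoothness.

**Proposition 3.1 (Coercivity).** *Every $C^1$ radial field $g$ vanishing outside $\mathbb B_1$ satisfies*

$$\|g\|_{L^1(\rho)}^2\le C\,Q(g).$$

*Proof.* Let $\sigma\in C_c^\infty((0,1))$ with $|\sigma|\le1$, and put $A(x)=\sigma(|x|)\,|x|\,(I-\hat x\hat x^T)$. Then

$$A:\nabla g=(d-1)\sigma g_{\rm rad},\qquad \operatorname{div}A=-(d-1)\sigma\hat x.$$

No derivative of $\sigma$ appears, because $(I-\hat x\hat x^T)\hat x=0$. Use (3.1) and integrate by parts in $x_2$ to obtain

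$$\Big|\int\sigma g_{\rm rad}\,d\rho\Big|\lesssim\frac1{|\Lambda|}\int_{(2)}\mathbf 1\{|x_{12}|\le1\}\,|F_1[g]|\,|\Psi|\,\big(|\Psi|+|\nabla_2\Psi|\big).$$

Let $t=\#\{j\ne1:|x_{1j}|\le1\}$. By Cauchy–Schwarz, the square of the right side is at most the product of

$$\frac1{|\Lambda|}\int_{(2)}\mathbf 1\{|x_{12}|\le1\}\frac{|F_1[g]|^2|\Psi|^2}{t}\quad\text{and}\quad\frac1{|\Lambda|}\int_{(2)}\mathbf 1\{|x_{12}|\le1\}\,t\,\big(|\Psi|+|\nabla_2\Psi|\big)^2.$$

The first factor is at most $Q(g)$, by (1.3).

In the second factor, both $t$ and the number of choices of particle 1 are bounded by the number of particles within distance 2 of $x_2$. By (1.3) with the labels 1 and 2 exchanged, translation invariance and (2.2), this factor is at most $C$.

Finally, let $\sigma$ converge boundedly almost everywhere to the sign of $g_{\rm rad}$. ∎

The measurement noise involves all of $\nabla g$, together with two derivatives of $\Psi$. We need a second inequality to control it, and it must remain valid near zeros of $\Psi$. It rests on a local fact about products.

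**Lemma 3.2.** *Let $q\subset\mathbb R^d$ be a cube of side $h\le1$, and let $5q$ be the concentric cube of side $5h$. Put $|\psi|_h^2=\sum_{j\le2}h^{2j}\|\nabla^j\psi\|_{L^2(q)}^2$. For $G\in C^s(\mathbb R^d;\mathbb R^d)$ and $\psi\in H^{\bar s}(q)$,*

$$\|\nabla G\|_{L^\infty(5q)}\,|\psi|_h\lesssim h^{-1}\|G\psi\|_{L^2(q)}+h^{s-1}\|G\|_{C^s}\|\psi\|_{H^{\bar s}(q)}.$$

*Proof.* Let $T$ be a vector polynomial and $P$ a scalar polynomial, both of degree less than $\bar s$. A product of nonzero polynomials is nonzero. Hence, on the unit cube, $\|TP\|_{L^2}$ has a positive minimum over the product of the unit spheres of these two finite-dimensional spaces. Equivalence of norms and scaling give

$$h\|\nabla T\|_{L^\infty(5q)}|P|_h\lesssim\|TP\|_{L^2(q)}. \tag{3.2}$$

Normalize $\|G\|_{C^s}=\|\psi\|_{H^{\bar s}(q)}=1$. By Taylor's theorem and the Bramble–Hilbert lemma, we can choose $T$ and $P$ with

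$$\|G-T\|_{L^\infty(5q)}+h\|\nabla G-\nabla T\|_{L^\infty(5q)}+|\psi-P|_h\lesssim h^s.$$

Replacing $(T,P)$ by $(G,\psi)$ changes each side of (3.2) by $O(h^s)$. ∎

For $v\in\mathcal H-\mathcal H$, define

$$v^*(x)=\mathbf 1\{|x|\le2\}\Big(\sup_{|y-x|\le2h}|\nabla v(y)|+h^{s-1}\Big),$$

$$J(v)=\int_{(2)}\chi\,\mathbf 1\{|x_1|\le3\}\,v^*(x_{12})^2\sum_{j\le2}h^{2j}|\nabla_2^j\Psi|^2.$$

**Proposition 3.3 (Coercivity at scale $h$).** *For all $v\in\mathcal H-\mathcal H$,*

$$J(v)+\|\nabla v\|_{L^2(\rho)}^2\lesssim\ell h^{-2}Q(v)+\ell^3h^{2s-2}.$$

*Proof.* Fix $x_1\in\mathbb B_3$ and $x_3,\dots,x_N$. Cover $\{x_2:|x_{12}|\le2\}$ by disjoint cubes of side $h$ contained in $O$. On their union $\chi$ does not depend on $x_2$.

If $\chi=1$, the function $G(x_2)=F_1[v]$ is $v(x_1-x_2)$ plus a constant vector of size $O(\ell)$. Thus $\|G\|_{C^s}\lesssim\ell$. Apply Lemma 3.2 on each cube, then square, sum and integrate:

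$$J(v)\lesssim\int_{(2)}\chi\,\mathbf 1\{|x_1|\le3,\ x_2\in O\}\Big[h^{-2}|F_1[v]|^2|\Psi|^2+\ell^2h^{2s-2}\sum_{j\le\bar s}|\nabla_2^j\Psi|^2\Big].$$

In the first term there are at most $\ell$ choices of particle 2. By (1.3) and translation invariance, this term is $O(\ell h^{-2}Q(v))$. In the second term there are at most $\ell$ choices of particle 1, so it is $O(\ell^3h^{2s-2})$ by (2.2).

Translation invariance also gives

$$\|\nabla v\|^2_{L^2(\rho)}\lesssim J(v)+\mathbb E[(1-\chi)N_O^2]\lesssim J(v)+e^{-c\ell}.$$

Since $e^{-c\ell}\lesssim M^{-1}\lesssim h^{2s}$, the proposition follows. ∎

### 3.2 Rate of convergence of the estimator

**Theorem 3.4 (Convergence rate).** *Let $d\ge2$, $s\ge3$, $w\in\mathcal K$, $L\ge20$, $|\mu|\le\mu_0$ and $\beta\in[\beta_0,\infty]$. For any equilibrium state of bosons or fermions and all $M\ge M_0(d,s)$, Algorithm 1 satisfies*

$$\mathbb E\,Q(\hat f-f)+\mathbb E\|\hat f-f\|_{L^1(\rho)}^2\le C(\log M)^6M^{-\frac{2s}{2s+7}},$$

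$$\mathbb E\|\nabla\hat f-\nabla f\|_{L^2(\rho)}^2\le C(\log M)^8M^{-\frac{2s-2}{2s+7}}.$$

*The constant $C$ depends only on $d,s,S,a_0,\mu_0,\beta_0$.*

The exponent for classical trajectories in [17] is $s/(2s+1)$. The quantum problem is harder by three derivatives, because the wave function is two derivatives smoother than the potential, and so three smoother than the force. The same smoothing occurs in regression for the one-body Schrödinger equation [18]. As in [17], the exponent does not depend on the dimension of the configuration space.

### 3.3 Proof of the main theorem

We bound in turn the truncation bias, the error of the position measurements and the error of the pair measurements. Below, $g_0$ is the approximation from Lemma 2.3.

**Lemma 3.5 (Truncation).** *Uniformly over $g\in\mathcal H$, $\ |\mathbb E\mathcal E_M(g)-\mathcal E(g)|\lesssim M^{-1}$.*

*Proof.* First, $|Q(g)-\mathbb EY_g|\lesssim\mathbb E[(1-\chi)N_O^3]\lesssim e^{-c\ell}$.

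The factor $N_O(N_O-1)$ in step 3 compensates for the random choice of a pair. For almost every $x_3,\dots,x_N$, the restriction of $\Psi$ to $\Omega_m$ lies in $H^2(\Omega_m)$. The spectral theorem therefore gives

$$\mathbb EY_{m,l}=\int_{(2)}\chi\,\overline\Psi K_{B_{m,l}}\Psi,\qquad \mathbb EY_{m,l}^2\le\ell^2\int_{(2)}\chi\,|K_{B_{m,l}}\Psi|^2. \tag{3.3}$$

By (2.3) and Lemma 2.1,

$$Q(g,f)-\mathbb E\hat b(g)=\int_{(2)}(1-\chi)\overline\Psi K_{\nabla g}\Psi .$$

On $O^2$ the factor $\chi$ does not depend on $(x_1,x_2)$, so we may integrate by parts once. Since $s\ge3$, the derivatives of $g$ up to order three are bounded. The last integral is therefore bounded in absolute value by

$$C\int_{(1)}\mathbf 1\{x_1\in O\}(1-\chi)N_O\big(|\Psi|^2+|\nabla_1\Psi|^2\big).$$

This is $O(e^{-c\ell})$ by (2.2). ∎

**Lemma 3.6 (Position measurements).** *There is a random variable $Z_1\ge0$ with $\mathbb EZ_1\lesssim\ell^3n(\log M)/M$ such that, for all $g\in\mathcal H$,*

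$$|\hat Q(g)-\hat Q(g_0)-\mathbb E(Y_g-Y_{g_0})|\le\tfrac18Q(g-g_0)+Z_1.$$

*Proof.* We use a covering argument, as in [17]. Since

$$Y_g-Y_{g_0}=\chi\sum_i\zeta(x_i)F_i[g-g_0]\cdot F_i[g+g_0],$$

we have $|Y_g-Y_{g_0}|\lesssim\ell^3$. By Cauchy–Schwarz, $\mathbb E(Y_g-Y_{g_0})^2\lesssim\ell^3Q(g-g_0)$. For fixed $g$, Bernstein's inequality bounds the deviation by $\frac18Q(g-g_0)+C\ell^3t/M$, except with probability $2e^{-t}$.

The set $\mathcal H$ has an $M^{-1}$-net in the supremum norm with at most $(CM)^{\bar sn}$ elements. In that norm, $Y_g$ and $Q(g-g_0)$ are $C\ell^3$-Lipschitz on $\mathcal H$. A union bound and integration over $t$ finish the proof. ∎

**Lemma 3.7 (Pair measurements).** *There is a random variable $Z_2\ge0$ with $\mathbb EZ_2^2\lesssim\ell^2h^{-5}/M$ such that, for all $v\in\mathcal H-\mathcal H$,*

$$|\hat b(v)-\mathbb E\hat b(v)|\lesssim J(v)^{1/2}Z_2 .$$

*Proof.* Define

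$$\sigma_m^2=\int_{(2)}\chi\,\mathbf 1\{|x_1|\le3,\ x_{12}\in R_m\}\sum_{j\le2}h^{2j}|\nabla_2^j\Psi|^2.$$

Choose a smooth cutoff $\eta(x_1,x_2)$, symmetric under exchange, that equals one near the support of $\zeta(\frac{x_1+x_2}{2})\theta_m(x_{12})$. We can take it supported in $\{x_1,x_2\in\mathbb B_3,\ x_{12}\in R_m\}$, with $|\nabla^j\eta|\lesssim h^{-j}$.

Fix the other coordinates. From $\|B_{m,l}\|_h=1$ and Plancherel's theorem in $(x_1,x_2)$,

$$h^2\|K_{B_{m,l}}\Psi\|\lesssim\sum_{j\le2}h^j\|\nabla_{(x_1,x_2)}^j(\eta\Psi)\|\lesssim\|\eta\Psi\|+h^2\|\Delta_1(\eta\Psi)\|+h^2\|\Delta_2(\eta\Psi)\|.$$

The last two norms are equal for either statistics. Thus (3.3) gives

$$\mathbb EY_{m,l}^2\lesssim\ell^2h^{-4}\sigma_m^2.$$

Set $Z_2^2=\sum_{m,l}(\bar Y_{m,l}-\mathbb EY_{m,l})^2/\sigma_m^2$. We omit indices with $\sigma_m=0$, for which $Y_{m,l}=0$ almost surely. There are $O(h^{-1})$ terms, so $\mathbb EZ_2^2\lesssim\ell^2h^{-5}/M$.

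It remains to bound the coefficients of $v$. A ball of radius $h/3$ centered in the support of $\theta_m$ lies in $R_m$. Apply the interpolation inequality (A.2) to $\nabla v$ on these balls. With (2.3), this gives

$$|a_{m,l}(v)|\lesssim\sup_{R_m}|\nabla v|+h^{s-1}\le v^*(x)\qquad\text{for every }x\in R_m.$$

The last inequality holds because $|\nabla v|$ is radial. Each point lies in at most two shells, so $\sum_{m,l}a_{m,l}(v)^2\sigma_m^2\lesssim J(v)$. Cauchy–Schwarz completes the proof. ∎

*Proof of Theorem 3.4.* Let $v=\hat f-g_0$. Lemma 3.7, Proposition 3.3 and Young's inequality give

$$2|(\hat b-\mathbb E\hat b)(v)|\le\tfrac18Q(v)+C\ell h^{-2}Z_2^2+C\ell^2h^{2s}.$$

We also have $\mathcal E_M(\hat f)\le\mathcal E_M(g_0)$. By (2.1) and Lemmas 3.5 and 3.6,

$$Q(\hat f-f)-Q(g_0-f)\le\tfrac14Q(v)+Z,$$

where $Z\ge0$ and

$$\mathbb EZ\lesssim\frac1M+\frac{\ell^3\log M}{hM}+\frac{\ell^3}{h^7M}+\ell^2h^{2s}\lesssim\ell^3h^{2s}.$$

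Now $Q(v)\le2Q(\hat f-f)+2Q(g_0-f)$, and $Q(g_0-f)\lesssim h^{2s}$ by Lemma 2.3. Hence

$$\mathbb EQ(\hat f-f)+\mathbb EQ(v)\lesssim\ell^3h^{2s}.$$

Proposition 3.1 gives the first assertion. Proposition 3.3 gives $\mathbb E\|\nabla v\|_{L^2(\rho)}^2\lesssim\ell^4h^{2s-2}$, and Lemma 2.3 then gives the second. ∎

## 4 Learning theory: lower bounds

In this section $L$, $\mu$, $\beta$ and the statistics are fixed and known. An estimator is any measurement of $\gamma^{\otimes M}$ whose outcome is a $C^1$ radial field. Call $w_0\in\mathcal K$ *interior* if $\|\nabla w_0\|_{C^s}<S$ and (1.2) holds with a constant larger than $a_0$.

**Theorem 4.1 (Optimality).** *Let $w_0$ be interior. If $\beta=\infty$, assume that its ground state is unique and has $\rho(\mathbb B_1)>0$. For all large $M$, every estimator satisfies*

$$\sup_{w\in\mathcal K}\mathbb E\|\hat f-f\|_{L^1(\rho)}\ge cM^{-\frac s{2s+7}},\qquad \sup_{w\in\mathcal K}\mathbb E\|\nabla\hat f-\nabla f\|_{L^2(\rho)}\ge cM^{-\frac{s-1}{2s+7}}.$$

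*Here $c>0$ may depend on the fixed parameters and on $w_0$.*

*Proof.* Constants in this proof may depend on the same quantities. Add a constant to $H$, the same for all $w\in\mathcal K$, so that $H\ge1-\Delta+cN^2$ (Section A.1).

*Step 1: the alternatives.* By (A.1), the density of $\rho$ is bounded in $W^{2,1}$, uniformly over $\mathcal K$. The density $\bar\rho$ of its radial marginal is therefore uniformly Lipschitz on compact subintervals of $(0,1)$.

For $w_0$ we have $\rho(\mathbb B_1)>0$. At finite $\beta$ this holds because all $p_\nu$ are positive. So $\bar\rho$ is bounded below by a positive constant on some closed interval $I\subset(0,1)$ of positive length.

Let $h=M^{-1/(2s+7)}$, and choose $k\asymp h^{-1}$ disjoint intervals $I_m=(t_m-h,t_m+h)$ in $I$. For a fixed nonzero $\varphi\in C_c^\infty((-1,1))$, put

$$\varphi_m(x)=\varepsilon h^{s+3}\varphi\Big(\frac{|x|-t_m}h\Big),\qquad w_\sigma=w_0+\sum_{m=1}^k\sigma_m\Delta\varphi_m,\qquad\sigma\in[0,1]^k.$$

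The perturbation has supremum norm $O(\varepsilon h^{s+1})$, and its gradient has $C^s$ norm $O(\varepsilon)$. For small $\varepsilon$, all $w_\sigma$ lie in $\mathcal K$.

*Step 2: the effect of one bump.* Consider the Hamiltonian of $w_\sigma$, and let $\Pi=V_{\varphi_m}$. The derivative of $H$ in $\sigma_m$ is $U=\frac12\Delta\Pi$, where $\Delta$ acts on all coordinates. We have

$$2U\Psi=\Delta(\Pi\Psi)-2\operatorname{div}(\Pi\nabla\Psi)+\Pi\Delta\Psi.$$

On the $N$-particle sector, $\|H^{-1}(1-\Delta)\|\lesssim1+N^2$. The trace theorem on spheres gives

$$\int\mathbf 1\{|x_{ij}|\in I_m\}|\Phi|^2\lesssim h\|\Phi\|_{H^1}^2.$$

Apply this to $\Phi=\Psi_\nu$, $\nabla\Psi_\nu$ and $\Delta\Psi_\nu$. Using (A.1) and $N_\nu^2\lesssim E_\nu$, we obtain

$$\|H^{-1}U\Psi_\nu\|\lesssim\varepsilon h^{s+7/2}E_\nu^{C}. \tag{4.1}$$

Suppose first that $\beta<\infty$. In the eigenbasis, the entries of $\partial_{\sigma_m}e^{-\beta H/2}$ are those of $U$ multiplied by divided differences of $e^{-\beta E/2}$. For $1\le E\le E'$,

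$$\frac{e^{-\beta E/2}-e^{-\beta E'/2}}{E'-E}\lesssim\frac{e^{-\beta E/2}}{1+E'-E}\le\frac{Ee^{-\beta E/2}}{E'}.$$

Consequently,

$$\|\partial_{\sigma_m}e^{-\beta H/2}\|_{\rm HS}^2\lesssim\sum_\nu E_\nu^2e^{-\beta E_\nu}\|H^{-1}U\Psi_\nu\|^2\lesssim\varepsilon^2h^{2s+7}.$$

The vacuum sector bounds $\|e^{-\beta H/2}\|_{\rm HS}$ from below. The unit Hilbert–Schmidt vector $\Xi_\sigma=\gamma_\sigma^{1/2}$ is a purification of $\gamma_\sigma$, and it therefore satisfies

$$\|\Xi_\sigma-\Xi_{\sigma'}\|\lesssim\varepsilon h^{s+7/2}\|\sigma-\sigma'\|_1. \tag{4.2}$$

Suppose now that $\beta=\infty$. Since $|V_{w_\sigma-w_0}|\lesssim h^{s+1}N^2\lesssim h^{s+1}H$, the ground state remains unique with a uniform gap for large $M$. With a suitable choice of phase, its derivative is $-(H-E_0)^{-1}P^\perp U\Psi_0$, where $P^\perp$ projects off $\Psi_0$. This has norm $O(\|H^{-1}U\Psi_0\|)$. Thus (4.1) gives (4.2) with $\Xi_\sigma$ the ground state.

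*Step 3: reduction to testing.* By (4.2), $\gamma_\sigma$ converges in trace norm to the state of $w_0$ as $M\to\infty$, uniformly in $\sigma$. The moments of $N$ are uniformly bounded, so the densities $\bar\rho$ converge in $L^1$. They are equicontinuous on $I$, and hence all are at least $c$ on $I$ for large $M$. The two losses are then bounded below by constant multiples of

$$\int_I|\hat f_{\rm rad}-f_{\rm rad}|\,dt\qquad\text{and}\qquad\int_I|\hat f_{\rm rad}'-f_{\rm rad}'|\,dt .$$

Let $\sigma,\sigma'\in\{0,1\}^k$ differ only in coordinate $m$. For any measurement on $M$ copies, the total variation distance between the two outcome laws is at most

$$\sqrt{1-|\langle\Xi_\sigma,\Xi_{\sigma'}\rangle|^{2M}}\le\sqrt M\,\|\Xi_\sigma-\Xi_{\sigma'}\|\le C\varepsilon.$$

Choose $\varepsilon$ so that this is at most $1/2$.

The two force profiles differ on $I_m$ by $\pm\varepsilon h^s\big(\varphi'''((t-t_m)/h)+O(h)\big)$. Their distance in $L^1(I_m)$ is thus at least $ch^{s+1}$, and that of their derivatives is at least $ch^s$. For each loss, decode $\sigma_m$ by choosing the nearer alternative on $I_m$. By Assouad's lemma, for some $\sigma$ the expected number of wrong coordinates is at least $k/4$. The risks are therefore at least $ch^s$ and $ch^{s-1}$. ∎

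## 5 Example: the Bose gas in unweighted norms

The weight $\rho$ reflects how often a given separation occurs in the gas. For bosons it can be removed, provided that the density of interacting pairs is bounded below.

**Proposition 5.1.** *Consider bosons, and suppose that $\rho(\mathbb B_1)\ge m_0>0$. Then the density of $\rho$ is at least $c$ almost everywhere on $\mathbb B_1$. The constant $c>0$ depends also on $m_0$, but not on $L$ or $\beta\in[\beta_0,\infty]$.*

By Jensen's inequality, the hypothesis holds with $m_0=2/|\mathbb B_{1/2}|$ whenever the expected number of particles in $\mathbb B_{1/2}$ is at least two.

*Proof.* Put $\tau=\min(1,\beta_0/4)$. For $0\le t\le\tau$, the kernel

$$\sum_{\nu:N_\nu=N}p_\nu e^{2tE_\nu}\Psi_\nu(X)\overline{\Psi_\nu(X')} \tag{5.1}$$

is nonnegative. For Gibbs states this follows from the Feynman–Kac formula and Bose symmetry. For ground states it follows because the ground state in each sector is unique and positive.

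Fix $y\in\mathbb B_1^2$. Let $k_y(z)$ be the Dirichlet heat kernel of $\mathbb B_3^2$ at time $\tau$. Its $H^1$ norm is bounded, and $k_y\ge c$ on $\mathbb B_{5/2}^2$. Define

$$\Phi_\nu=\int k_y(z)\Psi_\nu(z,\cdot)\,dz,\qquad H'=H_{N-2}+2SN_O,\qquad \pi_\nu=p_\nu N_\nu(N_\nu-1),$$

where $H'$ acts on the last $N-2$ particles.

In the Feynman–Kac formula, keep only paths whose first two particles stay in $\mathbb B_3$. This gives the kernel inequality

$$e^{-\tau H_N}\big((y,X),(z,X')\big)\ge c\,k_y(z)\,e^{-\tau H'}(X,X').$$

Write $\Psi_\nu=e^{-\tau(H-E_\nu)}\Psi_\nu$ and use (5.1) with $t=\tau$. For almost every $y$,

$$\rho(y_1-y_2)=\sum_\nu\pi_\nu\|\Psi_\nu(y,\cdot)\|^2\ge c\sum_\nu\pi_\nu\|e^{-\tau(H'-E_\nu)}\Phi_\nu\|^2\ge c\,a\,e^{-2\tau b/a}.$$

The last step is Jensen's inequality, with

$$a=\sum_\nu\pi_\nu\|\Phi_\nu\|^2,\qquad b=\sum_\nu\pi_\nu\langle\Phi_\nu,(H'-E_\nu)\Phi_\nu\rangle.$$

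It suffices to show that $b\le C$ and $a\ge c$.

Let $W$ be the part of $V_w$ that involves the first two particles. The eigenvalue equation gives

$$(H_{N-2}-E_\nu)\Phi_\nu=-\int\big[\nabla k_y\cdot\nabla_z\Psi_\nu+k_y(W-2\mu)\Psi_\nu\big]\,dz.$$

Here $|W|\lesssim N_O$, so $b\le C$ by (2.2).

Let $\Gamma(z,z')=\sum_\nu\pi_\nu\langle\Psi_\nu(z',\cdot),\Psi_\nu(z,\cdot)\rangle$. It is nonnegative by (5.1) with $t=0$, and $a=\iint k_y(z)k_y(z')\Gamma(z,z')\,dz\,dz'$. For $|u|\le\delta\le1/2$, the gradient bound in (2.2) gives

$$\int_{\mathbb B_2^2}\Gamma(z,z+u)\,dz\ge\int_{\mathbb B_2^2}\Gamma(z,z)\,dz-C\delta\ge|\mathbb B_1|m_0-C\delta.$$

Choose $\delta$ small in terms of $m_0$, and integrate over $|u|\le\delta$. This gives $a\ge c$. ∎

**Corollary 5.2.** *Under the hypotheses of Theorem 3.4 and Proposition 5.1,*

$$\mathbb E\|\hat w-w\|_{W^{1,1}(\mathbb R^d)}\le C(\log M)^3M^{-\frac s{2s+7}},\qquad \mathbb E\|\hat w-w\|_{H^2(\mathbb R^d)}\le C(\log M)^4M^{-\frac{s-1}{2s+7}},$$

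*uniformly in $L$ and $\beta\in[\beta_0,\infty]$. For $d\le3$, the second bound also holds in the supremum norm.*

*Proof.* The function $\hat w-w$ vanishes outside $\mathbb B_1$. Combine Theorem 3.4 and Proposition 5.1 with the Poincaré and Sobolev inequalities. ∎

## 6 Final remarks and future work

Theorems 3.4 and 4.1 determine the minimax rate in the number of copies up to logarithms. The logarithms come from truncating the local particle number, and we do not know whether they can be removed.

The estimator inspects one window of each copy. Its error bound does not grow with the volume, but it does not decrease either. It is open whether measuring the whole gas replaces $M$ by $M|\Lambda|$ in every phase.

The proof of Theorem 3.4 applies to any translation invariant state that commutes with $H$ and $N$ and satisfies (2.2). Proving (2.2) for canonical ensembles or excited states would extend the theorem to them. Singular cores, Coulomb tails and a fermionic analogue of Proposition 5.1 away from the origin are not covered here. Nor have we studied the cost of implementing the pair observables.

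## A Appendix

### A.1 Preliminaries for the Hamiltonian

Constants in this subsection may depend on $L$, but are uniform over $w\in\mathcal K$.

Partition $\Lambda$ into cubes of diameter at most one. By (1.2) and Cauchy–Schwarz, $V_w\ge c_LN^2-SN$. Hence $H+C_L\ge1-\Delta+c_L'N^2$. In particular, $H$ has compact resolvent, and $\operatorname{Tr}e^{-tH}$ is bounded uniformly over $\mathcal K$ for each $t>0$.

Iterating the equation $-\Delta\Psi_\nu=(E_\nu+\mu N_\nu-V_w)\Psi_\nu$ gives

$$\|(1-\Delta)^{\bar s/2}\Psi_\nu\|\le C_L(1+|E_\nu|)^{C}. \tag{A.1}$$

Thus the sums over $\nu$ in this paper converge, even after inserting a factor $e^{CN_\nu}$. Outside Section 4, only their finiteness is used.

### A.2 Useful inequalities

**Bramble–Hilbert lemma** [8]. For a cube $q$ of side $h$ and $\psi\in H^r(q)$, there is a polynomial $P$ of degree less than $r$ such that $\|\nabla^j(\psi-P)\|_{L^2(q)}\lesssim h^{r-j}\|\nabla^r\psi\|_{L^2(q)}$ for $j\le r$.

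**Interpolation.** On a fixed cube or ball, $\|\psi\|_{H^j}\lesssim\|\psi\|_{L^2}^{1-j/r}\|\psi\|_{H^r}^{j/r}$ for $j\le r$. On a ball of radius $h/3$, Taylor's theorem and equivalence of norms for polynomials give

$$\max_{j\le2}h^j\|\nabla^jB\|_\infty\lesssim\|B\|_\infty+h^{s-1}\|B\|_{C^{s-1}}. \tag{A.2}$$

**Bernstein's inequality.** The mean of $k$ independent copies of a variable $Y$ with $|Y|\le b$ differs from $\mathbb EY$ by at most $\sqrt{2t\,\mathbb EY^2/k}+2bt/k$, except with probability $2e^{-t}$.

**Assouad's lemma** [24, Theorem 2.12]. Suppose that laws indexed by $\{0,1\}^k$ have total variation distance at most $1/2$ whenever their indices differ in one coordinate. Then every estimator of the index has worst-case expected Hamming error at least $k/4$.

The last inequality is a linear form of the energy–entropy balance inequality [12]. It limits the energy that an operator can extract from an equilibrium state.

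**Lemma A.1.** *Let $A$ be a closed operator that maps each $\Psi_\nu$ into the form domain of $H$. For $t\ge0$, if the right side is finite,*

$$\sum_\nu p_\nu\langle A\Psi_\nu,(E_\nu-H)A\Psi_\nu\rangle\le t\sum_\nu p_\nu\|A\Psi_\nu\|^2+\frac{e^{-\beta_0t}}{\beta_0}\sum_\nu p_\nu\|A^*\Psi_\nu\|^2.$$

*Proof.* If $E_\nu>E_{\nu'}$, then $p_\nu\le p_{\nu'}e^{-\beta_0(E_\nu-E_{\nu'})}$. This includes the case $\beta=\infty$. Since $(u-t)e^{-\beta_0u}\le e^{-\beta_0t}/\beta_0$ for $u\ge t$, we have for all $\nu,\nu'$

$$p_\nu(E_\nu-E_{\nu'})\le tp_\nu+\beta_0^{-1}e^{-\beta_0t}p_{\nu'}.$$

Multiply by $|\langle\Psi_{\nu'},A\Psi_\nu\rangle|^2$ and sum. ∎

### A.3 Proof of Proposition 2.2

Bounds on local particle numbers for superstable interactions go back to Ruelle [22], with quantum versions at positive temperature such as [19]. The following argument is uniform in $\beta\ge\beta_0$.

Let $e_\xi$, $\xi\in(2\pi/L)\mathbb Z^d$, be the normalized plane waves, and put $W_i=\sum_{j\ne i}w(x_{ij})$. The annihilation operator is

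$$a(u)\Psi=\sqrt N\int\overline{u(x_1)}\,\Psi(x_1,\cdot)\,dx_1.$$

For both statistics, $\|a^*(u)\Psi\|^2\le\|u\|^2\|\Psi\|^2+\|a(u)\Psi\|^2$. With $H_{N-1}$ acting on $x_2,\dots,x_N$,

$$E-H_{N-1}=(E-H_N)-\Delta_1+W_1-\mu. \tag{A.3}$$

Partition $\Lambda$ into equal cubes $q$ of diameter between $1/2$ and $1$.

*Step 1: weighted superstability.* Let $\omega(x)=e^{-\kappa|x|}$, where $|x|$ is the torus distance to the origin, $0<\kappa\le1$ and $\kappa^2S\le a_0/2$. Put $\omega_i=\omega(x_i)$ and $\mathcal N=\sum_i\omega_i^2$.

If $|x_{ij}|\le1$, then $(\omega_i-\omega_j)^2\le2\kappa^2\omega_i\omega_j$. By (1.2),

$$\sum_{i,j}\omega_i^2w(x_{ij})=\sum_{i,j}\big[\omega_i\omega_j+\tfrac12(\omega_i-\omega_j)^2\big]w(x_{ij})\ge\frac{a_0}2\sum_q\Big(\sum_{x_i\in q}\omega_i\Big)^2.$$

Since $\sum_q\sup_q\omega^2\lesssim1$ uniformly in $L$, Cauchy–Schwarz bounds the last expression below by $c_1\mathcal N^2$ with $c_1>0$. Removing the diagonal terms gives

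$$\sum_i\omega_i^2W_i\ge c_1\mathcal N^2-S\mathcal N. \tag{A.4}$$

*Step 2: the particle number.* Let $\Theta=e^{\lambda\mathcal N}$, where $0<\lambda\le1$ and $8\lambda^2\le c_1/2$. Apply Lemma A.1 with $A=a(\omega e_\xi)\Theta$ and $t=|\xi|^2$, and sum over $\xi$.

Put $\Phi=\omega_1\Theta\Psi$. Then $A\Psi$ is $\sqrt N$ times a Fourier coefficient of $\Phi$ in $x_1$. Because $\Psi$ is an eigenfunction and $\omega_1\Theta$ is real and Lipschitz,

$$\langle\Phi,(H_N-E)\Phi\rangle=\int|\nabla(\omega_1\Theta)|^2|\Psi|^2.$$

By Parseval's identity and (A.3), the summed left side of Lemma A.1 is

$$\int_{(1)}|\nabla_1\Phi|^2+\mathbb E\Big[\Theta^2\sum_i\omega_i^2(W_i-\mu)-\sum_i|\nabla(\omega_i\Theta)|^2\Big].$$

The first term on the right side of the lemma sums to $\int_{(1)}|\nabla_1\Phi|^2$, and cancels.

For the second term, $A^*=a^*(\tilde\omega e_\xi)\Theta$ with $\tilde\omega=e^{\lambda\omega^2}\omega\le3\omega$. We have $\|\omega\|_{L^2}\lesssim1$ and $|\Lambda|^{-1}\sum_\xi e^{-\beta_0|\xi|^2}\lesssim1$. The bound on $a^*$ and Parseval's identity show that this term sums to at most $C\,\mathbb E[\Theta^2(1+\mathcal N)]$.

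Finally, $|\nabla\omega|\le\omega\le1$ gives

$$\sum_i|\nabla(\omega_i\Theta)|^2\le\Theta^2(2\mathcal N+8\lambda^2\mathcal N^2).$$

Combining these estimates with (A.4),

$$\mathbb E\Big[e^{2\lambda\mathcal N}\Big(\frac{c_1}2\mathcal N^2-C(1+\mathcal N)\Big)\Big]\le0.$$

The integrand is at least $e^{2\lambda\mathcal N}-C'$. Hence $\mathbb Ee^{2\lambda\mathcal N}\le C'$. Since $\mathcal N\ge e^{-14}N_O$, we obtain

$$\mathbb Ee^{cN_O}\le C. \tag{A.5}$$

*Step 3: the momentum.* Define

$$n_\xi=\sum_\nu p_\nu\|a(e_\xi)\Psi_\nu\|^2,\qquad m_\xi=\sum_\nu p_\nu N_\nu\Big\|\int\overline{e_\xi(x_1)}\,W_1\Psi_\nu\,dx_1\Big\|^2.$$

Apply Lemma A.1 with $A=a(e_\xi)$ and $t=|\xi|^2/2$. By (A.3),

$$\big(\tfrac12|\xi|^2-\mu\big)n_\xi\le\sqrt{n_\xi m_\xi}+\beta_0^{-1}e^{-\beta_0|\xi|^2/2}(1+n_\xi).$$

For large $|\xi|$, absorb the terms containing $n_\xi$ into the left side. It follows that, for all $\xi$,

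$$(1+|\xi|^2)^{\bar s}n_\xi\lesssim(1+|\xi|^2)^{\bar s-2}m_\xi+n_\xi+e^{-\beta_0|\xi|^2/4}.$$

Let $\mathcal I=\int_{(1)}\sum_{j\le\bar s}|\nabla_1^j\Psi|^2$, which is finite by (A.1). Summing over $\xi$, and using $\mathbb EN\lesssim|\Lambda|$ from (A.5), gives

$$\mathcal I\lesssim|\Lambda|+\int_{(1)}\sum_{j\le\bar s-2}|\nabla_1^j(W_1\Psi)|^2.$$

Fix $x_2,\dots,x_N$. Let $t_q$ be one plus the number of these points within distance one of $q$. On $q$, the function $W_1$ and its derivatives of order at most $\bar s-2$ are $O(t_q)$. By interpolation and Young's inequality, for every $\varepsilon>0$,

$$\|W_1\Psi\|_{H^{\bar s-2}(q)}^2\le\varepsilon\|\Psi\|_{H^{\bar s}(q)}^2+C_\varepsilon t_q^{\bar s}\|\Psi\|_{L^2(q)}^2.$$

Sum over $q$ and integrate. By translation invariance and (A.5), the last term contributes $O(C_\varepsilon|\Lambda|)$. For small $\varepsilon$ we get $\mathcal I\le C|\Lambda|+\mathcal I/2$. Translation invariance now bounds the last sum in (2.2).

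*Step 4: the weighted term.* For $x_1\in O$, the number $N_O$ does not depend on $x_1$. In that variable, $\|\Psi\|_{H^1(O)}^2\lesssim\|\Psi\|_{L^2(O)}\|\Psi\|_{H^2(O)}$. By Cauchy–Schwarz and Step 3, the weighted term in (2.2) is at most

$$C\big(\mathbb E[N_Oe^{2cN_O}]\big)^{1/2}.$$

After decreasing $c$, this is bounded by (A.5). ∎
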